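\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\Cx}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ac}{\mathcal{S}}
\newcommand{\Sw}{\mathsf{S}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ud}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a free energy expansion]{A short proof of the free energy expansion for determinantal Coulomb gases in quadratic fields with a point charge}
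\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the planar determinantal Coulomb gas with potential
$$
Q(z)=\frac{1}{1-\tau^2}\bigl(|z|^2-\tau \re z^2\bigr)-2c\log|z-a|.
$$
When the droplet is simply or doubly connected, Byun, Yang and Yoo expanded the free energy up to an error $O(N^{-1})$ and expressed its constant term through the Liouville action. We give a short proof of their theorem which treats both regimes at once and needs no asymptotic theory of planar orthogonal polynomials. The expected Cauchy transform of the gas is written as a single inner product with the reproducing kernel. A shift of contour moves this inner product to the outer boundary of the droplet, where it is evaluated by one application of Laplace's method in one variable. The first correction term is the variation of the Liouville action.
\end{abstract}

\maketitle

\section{Introduction}

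The free energy of a two-dimensional Coulomb gas keeps a record of the region that the particles fill: its logarithmic term detects the topology of this region, and its constant term the conformal geometry. This paper concerns a model in which both terms are known, and its aim is to reach them by an elementary route.

Given a confining potential $Q:\Cx\to(-\infty,+\infty]$, the determinantal Coulomb gas is the random configuration $(z_1,\dots,z_N)$ whose density is proportional to the integrand of the \emph{partition function}
\begin{equation}\label{eq_Z}
\ZZ_N(Q):=\int_{\Cx^N}\prod_{j<k}|z_j-z_k|^2\prod_{j=1}^N e^{-NQ(z_j)}\ud A(z_j),\qquad \ud A=\frac{\ud^2z}{\pi}.
\end{equation}
For large $N$ the particles follow the \emph{equilibrium measure} $\mu_Q$, the probability measure that minimises
\[
I_Q[\mu]:=\iint\log\frac{1}{|z-\xi|}\ud\mu(z)\ud\mu(\xi)+\int Q\ud\mu .
\]
Its support $K_Q$ is the \emph{droplet}, on which it has density $\Delta Q$, where $\Delta:=\partial\bar\partial$. For a regular connected droplet, the free energy has the form
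\[
\log\ZZ_N(Q)=C_1N^2+C_2N\log N+C_3N+C_4\log N+C_5+O(N^{-1}).
\]
Lebl\'e and Serfaty \cite{LS17} obtained the terms down to order $N$. The topological coefficient $C_4$ was predicted in \cite{JMP94}, and the geometric constant $C_5$ by Zabrodin and Wiegmann \cite{ZW06}. The rigorous results on $C_4$ and $C_5$ that are closest to ours fall into three groups.

\smallskip
\noindent\textbf{(A) Exact formulas.} For radial potentials, \eqref{eq_Z} factorises into one-dimensional integrals \cite{BKS23}. Lahiry and Wolfs \cite{LW26} start from an exact identity for point charges of integer strength. Their results cover the potential in the abstract when the droplet is doubly connected and $cN$ is an integer.

\smallskip
\noindent\textbf{(B) Deformation through orthogonal polynomials.} One differentiates the free energy in a parameter and integrates back from a solvable model. Byun, Seo and Yang \cite{BSY25} did this for $\tau=0$ by Riemann--Hilbert analysis. Byun, Yang and Yoo \cite{BYY26} then treated all $\tau\in[0,1)$. Their proof rests on the Hedenmalm--Wennman expansion of planar orthogonal polynomials \cite{HW21,Hed24}, whose first correction term they compute. Another way to obtain such corrections is given in \cite{GW26}.

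\smallskip
\noindent\textbf{(C) Deformation through the one-point function.} Byun, Hedenmalm, Wennman and Yoo \cite{BHWY26} recently proved the Zabrodin--Wiegmann prediction for general regular potentials with connected droplet. To do so, they establish a uniform asymptotic expansion of the one-point function.

\medskip

Here we reprove the main theorem of \cite{BYY26}. We also deform the potential, but we expand neither the orthogonal polynomials nor the one-point function. All the deformations we need are harmonic near the droplet, so the response of the free energy is determined by the expected Cauchy transform of the gas at a fixed distance from the droplet. That quantity can be computed directly.

\section{Main results and discussions}

Let $\D$ be the unit disc, $\T$ its boundary and $\D_e=\{|w|>1\}$. The \emph{normalised exterior map} of a Jordan curve is the conformal map $\psi$ from $\D_e$ onto the exterior of the curve with $\psi(\infty)=\infty$ and $\psi'(\infty)>0$. Closed contours are oriented anticlockwise, and $\ud s$ denotes arc length.

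\begin{defn}[Liouville action]
For a normalised exterior map, and for a conformal map of $\D$ onto a bounded domain, put respectively
\[
\Ac[\psi]:=\int_{\D_e}\Big|\frac{\psi''}{\psi'}\Big|^2\ud A-4\log|\psi'(\infty)|,\qquad
\Ac[\psi]:=\int_{\D}\Big|\frac{\psi''}{\psi'}\Big|^2\ud A+4\log|\psi'(0)|.
\]
If $K$ is a connected compact set bounded by finitely many disjoint smooth Jordan curves, then $\LL[K]$ is the sum of these actions over the components of $\Cx\setminus K$.
\end{defn}

For example, a disc of radius $r$ contributes $4\log r$, and the exterior of such a disc contributes $-4\log r$.

\subsection{Main results}

From now on,
\begin{equation}\label{eq_Q}
Q(z):=\frac{1}{1-\tau^2}\bigl(|z|^2-\tau\re z^2\bigr)-2c\log|z-a|,\qquad \tau\in[0,1),\quad c\ge0,\quad a\ge0 .
\end{equation}
The two regimes in the main theorem are defined by the following result of Byun and Yoo. Set
\[
\mathsf E:=\Big\{z:\Big(\frac{\re z}{1+\tau}\Big)^2+\Big(\frac{\im z}{1-\tau}\Big)^2\le 1+c\Big\},\qquad
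\mathsf D:=\big\{z:|z-a|^2<c(1-\tau^2)\big\}.
\]

\begin{thm}[\textbf{The droplet}; {\cite[Theorems 1.1 and 1.2]{BY25}}]\label{thm_droplet}
Fix $\tau\in[0,1)$.
\begin{itemize}
\item[\textup{(i)}] If $\mathsf D\subset\mathsf E$, then $K_Q=\mathsf E\setminus\mathsf D$. Every potential \eqref{eq_Q} with a doubly connected droplet is of this kind.
\item[\textup{(ii)}] Let $q\in(0,1)$ and $0\le\lambda<\lambda_{\rm cri}(q)$, with $\lambda_{\rm cri}$ as in Appendix~\ref{app}. Put
\begin{equation}\label{eq_psi}
\psi(w)=\varrho\Big(w+\frac{\tau}{w}-\frac{\lambda}{w-q}-\frac{\lambda}{q(1-\tau)}\Big),
\end{equation}
and define $\varrho>0$, $c$ and $a$ by
\[
\frac{1-\tau^2}{\varrho^2}=1-\tau^2+2\tau\lambda-\frac{\lambda^2}{(1-q^2)^2},\qquad
c=\frac{\varrho^2\lambda}{1-\tau^2}\Big(\frac{1-\tau q^2}{q^2}+\frac{\lambda}{(1-q^2)^2}\Big),\qquad a=\psi(1/q).
\]
Then $K_Q$ is bounded by a real-analytic Jordan curve with normalised exterior map $\psi$. Every potential \eqref{eq_Q} with a simply connected droplet is of this kind.
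\end{itemize}
\end{thm}

\emph{Regime I} is case (i) with $c>0$ and $\overline{\mathsf D}$ contained in the interior of $\mathsf E$. \emph{Regime II} is case (ii). It includes $c=0$, where $Q$ does not depend on $a$.

\begin{thm}[\textbf{Free energy expansion}; {\cite[Theorem 2.2]{BYY26}}]\label{thm_main}
Let $Q$ be given by \eqref{eq_Q}, with parameters in Regime I or Regime II. Then, as $N\to\infty$,
\begin{equation}\label{eq_main}
\begin{split}
\log\ZZ_N(Q)&=-I_Q[\mu_Q]N^2+\frac12N\log N+\Big(\frac{\log(2\pi)}{2}-1-\frac12\int\log(\Delta Q)\ud\mu_Q\Big)N+\frac{6-\chi}{12}\log N\\
&\quad+\chi\,\zeta'(-1)+\frac{\log(2\pi)}{2}+\frac1{24}\LL[K_Q]-\frac{1}{24\pi}\int_{\partial K_Q}\log(\Delta Q)\,\kappa\ud s+O(N^{-1}).
\end{split}
\end{equation}
Here $\zeta$ is the Riemann zeta function, $\chi$ is the Euler characteristic of $K_Q$, and $\kappa$ is the signed curvature, so that $\int_{\partial K_Q}\kappa\ud s=2\pi\chi$.
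\end{thm}

\begin{rem}[Tangency]
When $\partial\mathsf D$ touches $\partial\mathsf E$, the boundary of the droplet has a double point. These are critical parameters, discussed separately in \cite[Remark 2.7]{BYY26}, and \eqref{eq_main} is not asserted for them. Already for $\tau=0$ the constant term then acquires a Tracy--Widom contribution \cite[Proposition 2.5]{BSY25}.
\end{rem}

\begin{rem}[Comparison with earlier proofs]
Besides Theorem~\ref{thm_droplet}, which is also the starting point of \cite{BYY26}, we use only textbook material: Frostman's conditions, the determinantal formula for the one-point function, Laplace's method, H\"ormander's $\bar\partial$-estimate, and the asymptotics of the Gamma and Barnes functions. The following parts of \cite{BYY26} have no counterpart here: the Hedenmalm--Wennman theorem, the solution of its master equation, the dispersionless Toda hierarchy, the limit $a\to\infty$, and the separate asymptotic analysis of the doubly connected case. The theorem of \cite{BHWY26} is much more general than Theorem~\ref{thm_main}, and we do not reprove it.
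\end{rem}

\subsection{Strategy of the proof}

By Frostman's conditions \cite{ST97}, there is a constant $\ell$ such that
\[
\check Q(z):=\ell+2\int\log|z-\xi|\ud\mu_Q(\xi)\quad\text{satisfies}\quad \check Q\le Q\ \text{ on }\Cx,\qquad \check Q=Q\ \text{ on }K_Q .
\]
The function $\check Q$ is subharmonic, of class $C^1$, and harmonic off $K_Q$. After a dilation and a real translation, and up to an additive constant, \eqref{eq_Q} takes the form
\begin{equation}\label{eq_V}
V(z)=|z|^2-U(z),\qquad U(z)=\re(\tau z^2+2bz)+2c\log|z-a|,
\end{equation}
with $b\in\mathbb R$ and a new value of $a$. We deform within this class. A dot denotes the derivative in the deformation parameter $t$, which we often omit from the notation.

\begin{defn}[Regular family]
Potentials $(V_t)_{0\le t\le1}$ of the form \eqref{eq_V}, with $\tau,b,c,a$ smooth in $t$, form a \emph{regular family} if the following conditions hold.
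\begin{itemize}
\item[(R1)] The droplet $K_t$ is the closed region inside a Jordan curve $\Gamma_t$, possibly with one fixed open disc removed whose closure lies inside $\Gamma_t$. The normalised exterior map $\psi_t$ of $\Gamma_t$ extends univalently to a fixed neighbourhood of $\overline{\D}_e$, on which it is smooth in $t$.
\item[(R2)] We have $V_t>\check V_t$ in the exterior $\Omega_t$ of $\Gamma_t$.
\item[(R3)] Either $a_t\in\Omega_t$ for all $t$, or $a_t$ and $c_t$ are constant.
\end{itemize}
\end{defn}

\begin{prop}[\textbf{Deformation of the free energy}]\label{prop_deform}
For a regular family, the values of
\[
\log\ZZ_N(V_t)+N^2I_{V_t}[\mu_{V_t}]-\frac1{24}\Ac[\psi_t]
\]
at $t=0$ and $t=1$ differ by $O(N^{-1})$.
\end{prop}

In either regime, two regular families lead to a radial potential, whose partition function is explicit. Thus Theorem~\ref{thm_main} reduces to Proposition~\ref{prop_deform}. This in turn follows from an expansion of the expected Cauchy transform
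\[
\CC_N(x):=\mathbb E\sum_{j=1}^N\frac{1}{x-z_j}=\int\frac{\rho_N(z)}{x-z}\ud A(z),
\]
where $\rho_N$ is the one-point function, of total mass $N$. Write $\phi=\psi^{-1}$ and $D=w\,\partial_w$, and set
\begin{equation}\label{eq_M}
\beta(w):=1+\frac{w\psi''(w)}{\psi'(w)},\qquad M:=1+|\beta|^2+2\re D\beta .
\end{equation}

\begin{prop}[\textbf{Expansion of the Cauchy transform}]\label{prop_cauchy}
Consider a regular family, fix a sufficiently small $\delta>0$, and let $\Sigma=\{x:|\phi(x)|=e^{5\delta}\}$. The following hold uniformly in $t$.
\begin{itemize}
\item[\textup{(i)}] There are $C,\epsilon>0$ such that $\rho_N(z)\le Ce^{-\epsilon N(1+|z|^2)}$ for $z$ outside $\Sigma$.
\item[\textup{(ii)}] Uniformly for $x\in\Sigma$,
\begin{equation}\label{eq_cauchy}
\CC_N(x)=N\int\frac{\ud\mu_V(z)}{x-z}-\frac{1}{24N}\,\frac{1}{2\pi i}\oint_\T\frac{M(w)}{|\psi'(w)|^2}\,\frac{\phi'(x)\ud w}{(w-\phi(x))^2}+O(N^{-2}).
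\end{equation}
\end{itemize}
\end{prop}

The idea behind (ii) is as follows. Suppose that $p$ is a polynomial of degree less than $N$, and that $(z-x)^{-1}+p(z)$ is orthogonal to all such polynomials for the weight $e^{-NV}$. Then $\CC_N(x)=p(x)$ exactly. Up to a constant factor, a good approximation to this function is
\begin{equation}\label{eq_ansatz}
e^{Ng(z)}\frac{\sqrt{\phi'(z)}}{\phi(z)-\phi(x)},\qquad\text{where } 2\re g=\check V \text{ in }\Omega,
\end{equation}
and one correction of \eqref{eq_ansatz} gives the accuracy we need.

\begin{rem}[Sources of the ideas]
The plan of deforming to a solvable model is that of \cite{BSY25,BYY26}. The factor $e^{Ng}\sqrt{\phi'}$, its correction by a Hardy space projection, and the passage to polynomials by a cut-off and a $\bar\partial$-estimate all follow Hedenmalm and Wennman \cite{HW21}. Ameur and Cronvall \cite{AC23} related the reproducing kernel to the Hardy space of the exterior, and Cronvall and Wennman \cite{CW25} showed that orthogonal polynomials can be bypassed in the study of edge universality. Our shift of contour is a local relative of the reduction of planar orthogonality to contour integrals in \cite{BBLM15}. The exact identity for $\CC_N$ is a confluent form of a formula for ratios of characteristic polynomials (see \cite{BS12} for the real line), and the proof of \cite[Proposition 2.3]{BYY26} uses its analogue at $x=\infty$. Expansions of linear statistics to this order appear in \cite{ZW06} and, with proof, in \cite{BHWY26}. What we contribute is the direct derivation of \eqref{eq_cauchy}, and its use along compact paths in both regimes.
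\end{rem}

\subsection*{Organisation of the paper}
Section~\ref{sec_prelim} contains two variational formulas. In Section~\ref{sec_proof} we deduce Proposition~\ref{prop_deform} and Theorem~\ref{thm_main} from Proposition~\ref{prop_cauchy}, which is proved in Section~\ref{sec_cauchy}. Appendix~\ref{app} verifies (R2) for our model.

\section{Preliminaries: conformal geometry and potential theory}\label{sec_prelim}

Fix a regular family. The positive constants $C$ and $\epsilon$ may change from line to line, but they do not depend on $N$, on $t$, or on the point $x\in\Sigma$. We write $[F]$ for the mean of $F$ over $\T$. On $\T$ the operator $D$ acts as $-i\partial_\theta$, where $w=e^{i\theta}$. Hence $[DF]=0$ and $D\overline F=-\overline{DF}$.

\subsection{Variation of the Liouville action}

Put $P:=\dot\psi/(w\psi')$. This function is holomorphic near $\overline\D_e$ and at infinity. The next lemma is a form of a known identity; see \cite{ZW06} and \cite[Proposition 3.1]{BYY26}.

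\begin{lem}\label{lem_action}
We have $\frac{\ud}{\ud t}\Ac[\psi]=-2\,[M\re P]$.
\end{lem}

\begin{proof}
Expand $\log\psi'=\sum_{k\ge0}d_kw^{-k}$, with $d_0$ real. Then $\Ac[\psi]=\sum k|d_k|^2-4d_0$ and $\beta=1-\sum kd_kw^{-k}$. Since $\partial_t\log\psi'=\beta P+DP$, Parseval's identity gives
\[
\frac{\ud}{\ud t}\Ac[\psi]=2\re\sum_k k\,\overline{d_k}\,\dot d_k-4\dot d_0=-2\re\big[(1+\bar\beta)(\beta P+DP)\big].
\]
Evaluation at infinity shows that $[\beta P]=[P]$ and $[PD\beta]=0$. Also $[DP]=0$, and integration by parts gives $[\bar\beta DP]=[P\,\overline{D\beta}]$. The mean on the right is therefore $[MP]$, and $M$ is real.
\end{proof}

\subsection{The Schwarz function and the motion of the boundary}

The Schwarz function of $\Gamma$ is defined near $\Gamma$ by $\Sw(\psi(w))=\overline{\psi(1/\bar w)}$. It is holomorphic and equals $\bar z$ on $\Gamma$. If $\n=w\psi'/|\psi'|$ is the outer unit normal, then
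\begin{equation}\label{eq_sigma}
\sigma:=-\frac1{\Sw'}\qquad\text{satisfies}\qquad \sigma(\psi(w))=\frac{w\psi'(w)}{\overline{w\psi'(w)}}=\n^2,\quad w\in\T .
\end{equation}

In $\Omega$ we have $\check V=2\re g$, where $g(z):=\ell/2+\int\log(z-\xi)\ud\mu_V(\xi)$ is defined modulo $2\pi i$. The function $V-\check V$ is $C^1$ near $\Gamma$ and vanishes on $K$, so $\bar z-\partial U=g'$ on $\Gamma$. Therefore
\begin{equation}\label{eq_Sg}
\Sw=\partial U+g',
\end{equation}
and this identity continues $g$ analytically across $\Gamma$. The continued function $e^g$ is single-valued and zero-free, with a simple pole at infinity. Set
\[
R:=V-2\re g .
\]
Then $R=0$ on $\Gamma$ and $\partial R=\bar z-\Sw$ near $\Gamma$. So $\nabla R=0$ on $\Gamma$, while $\Delta R=1$.

Write $\Omega(r):=\psi(\{|w|>e^r\})$ and $A(r):=\psi(\{e^{-r}<|w|<e^r\})$. By (R1), (R3) and compactness, for every sufficiently small $\delta>0$ the following hold for all $t$:
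\begin{itemize}
\item $\psi$ is univalent in $\{|w|>e^{-6\delta}\}$, $U$ is harmonic in $A(6\delta)$, and $A(6\delta)\setminus\Omega\subset K$;
\item on $\Cx\setminus\overline{\Omega(6\delta)}$ we have $\dot V=-2\re h$, with the holomorphic function
\[
h(z)=\tfrac12\dot\tau z^2+\dot bz+\dot c\log(z-a)-\frac{c\,\dot a}{z-a};
\]
\item $R$ satisfies
\begin{equation}\label{eq_Rbounds}
\epsilon r^2\le R(\psi(e^{r+i\theta}))\le Cr^2\quad\text{for }|r|\le\delta,\qquad R(z)\ge\epsilon(1+|z|^2)\quad\text{on }\overline{\Omega(\delta)} .
\end{equation}
\end{itemize}
The last bound uses (R2), the lower semicontinuity of $V_t(z)-\check V_t(z)$ in $(t,z)$, and the quadratic growth of $V_t$.

\begin{lem}\label{lem_velocity}
Let $h_+$ be the part of the Laurent series of $h\circ\psi$ with non-negative powers. Then $|\psi'|^2\re P=\re Dh_+$ on $\T$.
\end{lem}

\begin{proof}
Differentiate $\Sw(\psi(w))=\overline{\psi(w)}$, $w\in\T$, in $t$ and multiply by $w\psi'$. By \eqref{eq_sigma} and \eqref{eq_Sg},
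\[
2|\psi'|^2\re P=w\psi'\,\dot\Sw(\psi)=D(h\circ\psi)+w\psi'\,\dot g'(\psi).
\]
Since $g'=1/z+O(z^{-2})$ for every $t$, the last term is holomorphic in $\D_e$ and vanishes at infinity. So the Fourier coefficients of non-negative index on the left are those of $Dh_+$. As the left side is real, it equals $2\re Dh_+$.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_proof}

In this section we take Proposition~\ref{prop_cauchy} for granted.

\begin{proof}[Proof of Proposition~\ref{prop_deform}]
We have $|\dot V(z)|\le C(1+|z|^2+|z-a|^{-1})$, and this singularity is integrable uniformly in $t$. By Fubini's theorem, $\log\ZZ_N(V_t)$ is absolutely continuous in $t$, with derivative $-N\int\dot V\rho_N\ud A$. By Proposition~\ref{prop_cauchy}~(i), the exterior of $\Sigma$ contributes $O(e^{-\epsilon N})$. The integral $\frac1{2\pi i}\oint_\Sigma h(x)(x-z)^{-1}\ud x$ equals $h(z)$ for $z$ inside $\Sigma$ and vanishes outside. Hence
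\[
\frac{\ud}{\ud t}\log\ZZ_N(V_t)=2N\re\frac1{2\pi i}\oint_\Sigma h(x)\,\CC_N(x)\ud x+O(e^{-\epsilon N}).
\]
We insert \eqref{eq_cauchy}. The substitution $y=\phi(x)$ gives
\[
\frac1{2\pi i}\oint_\Sigma\frac{h(x)\phi'(x)}{(w-\phi(x))^2}\ud x=h_+'(w),\qquad w\in\T .
\]
Using Lemmas~\ref{lem_velocity} and~\ref{lem_action}, we find
\begin{align*}
\frac{\ud}{\ud t}\log\ZZ_N(V_t)&=-N^2\int\dot V\ud\mu_V-\frac1{12}\Big[\frac{M}{|\psi'|^2}\re Dh_+\Big]+O(N^{-1})\\
&=-N^2\int\dot V\ud\mu_V+\frac1{24}\frac{\ud}{\ud t}\Ac[\psi]+O(N^{-1}).
\end{align*}
Finally, write $\mu_t=\mu_{V_t}$ and $I(t)=I_{V_t}[\mu_t]$. Minimality gives
\[
\int(V_t-V_{t'})\ud\mu_t\le I(t)-I(t')\le\int(V_t-V_{t'})\ud\mu_{t'}.
\]
By (R1) the measure $\mu_t$ is continuous in $t$, so $\dot I=\int\dot V\ud\mu_V$. Integration over $[0,1]$ completes the proof.
\end{proof}

For our potentials $\Delta Q$ is a constant on the droplet. Put
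\[
\FF_N(Q):=\log\ZZ_N(Q)+N^2I_Q[\mu_Q]+\Big(\frac N2+\frac\chi{12}\Big)\log\Delta Q-\frac1{24}\LL[K_Q].
\]
Then \eqref{eq_main} says precisely that
\begin{equation}\label{eq_F}
\FF_N(Q)=\frac12N\log N+\Big(\frac{\log(2\pi)}2-1\Big)N+\frac{6-\chi}{12}\log N+\chi\,\zeta'(-1)+\frac{\log(2\pi)}2+O(N^{-1}).
\end{equation}

\begin{lem}[\textbf{Reference free energy}]\label{lem_ref}
For every $c\ge0$, \eqref{eq_F} holds for $Q^{\rm i}(z):=|z|^2-2c\log|z|$.
\end{lem}

\begin{proof}
This is a classical computation; cf.\ \cite{BKS23,BSY25}. The droplet is $\{c\le|z|^2\le1+c\}$. So $\chi=0$ and $\LL=2\log\frac{c}{1+c}$ if $c>0$, while $\chi=1$ and $\LL=0$ if $c=0$. Radial integration gives, with $0\log0=0$,
\[
I_{Q^{\rm i}}[\mu_{Q^{\rm i}}]=\int_c^{1+c}(u-u\log u)\ud u=\frac34(1+2c)-\frac{(1+c)^2}2\log(1+c)+\frac{c^2}2\log c .
\]
The monomials are orthogonal, so in terms of the Barnes function $G$,
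\[
\ZZ_N(Q^{\rm i})=N!\prod_{j=0}^{N-1}\frac{\Gamma(j+cN+1)}{N^{j+cN+1}}=N!\,\frac{G((1+c)N+1)}{G(cN+1)}\,N^{-(c+\frac12)N^2-\frac N2}.
\]
Now \eqref{eq_F} follows from $G(1)=1$ and the expansions \cite[Sections 5.11 and 5.17]{NIST}
\begin{align*}
\log N!&=N\log N-N+\tfrac12\log(2\pi N)+O(N^{-1}),\\
\log G(u+1)&=\tfrac12u^2\log u-\tfrac34u^2+\tfrac12u\log(2\pi)-\tfrac1{12}\log u+\zeta'(-1)+O(u^{-2}).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The quantity $\FF_N(Q)$ is unchanged if we translate $Q$ or add a constant to it. Replacing $Q(z)$ by $Q(\alpha z)$, $\alpha>0$, changes $\log\ZZ_N$, $I_Q[\mu_Q]$, $\log\Delta Q$ and $\LL[K_Q]$ by $-(N^2+N)$, $1$, $2$ and $4\chi$ times $\log\alpha$, respectively. So it too preserves $\FF_N$. Along a regular family we have $\Delta V=1$ and the hole, if there is one, is fixed. By Proposition~\ref{prop_deform}, $\FF_N$ therefore changes by $O(N^{-1})$, while $\chi$ is constant.

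In view of Lemma~\ref{lem_ref}, it remains to join a normalised form of $Q$ to some $Q^{\rm i}$ by regular families. The paths below stay within one regime, so (R2) holds by Lemma~\ref{lem_strict}. Their exterior maps are rational, smooth in $t$, and extend univalently across $\T$. By compactness they do so in a fixed neighbourhood of $\overline\D_e$, as (R1) requires.

\emph{Regime I.} Keep $c$ fixed, and let $V(z)$ be $Q(a+\sqrt{1-\tau^2}\,z)$ up to a constant. The charge of $V$ sits at the origin and the hole is $\{|z|^2<c\}$, whatever the values of $a$ and $\tau$. In particular (R3) holds. First decrease $a$ to $0$. The closed disc $\overline{\mathsf D}$ stays in the interior of $\mathsf E$, because $\mathsf E$ is convex and symmetric about the origin. Then decrease $\tau$ to $0$. For $a=0$ the inclusion reads $c(1+\tau)<(1+c)(1-\tau)$, so it persists. We arrive at $Q^{\rm i}$.

\emph{Regime II.} Let $V(z)$ be $Q(\sqrt{1-\tau^2}\,z)$ up to a constant. First keep $\tau$ and $q$ fixed and decrease $\lambda$ to $0$. By Theorem~\ref{thm_droplet}~(ii), this path stays in Regime II, the parameters $\varrho,c,a$ vary smoothly, and $a=\psi(1/q)$ remains outside the droplet. So (R3) holds. At the end of the path $c=0$. Now drop the logarithmic term and decrease $\tau$ to $0$, so that the droplets are ellipses. We arrive at $Q^{\rm i}$ with $c=0$.
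\end{proof}

\section{Expansion of the Cauchy transform}\label{sec_cauchy}

We keep the notation of Section~\ref{sec_prelim} and assume that $N\ge\delta^{-2}$. Whenever the integral converges absolutely, put
\[
\langle u,v\rangle:=\sqrt{2\pi N}\int u\,\bar v\,e^{-NV}\ud A,\qquad \|u\|^2:=\langle u,u\rangle .
\]
Let $\PP_N$ be the space of polynomials of degree less than $N$. Choose an orthonormal basis with $\deg p_j=j$, and let $k_x:=\sum_j\overline{p_j(x)}\,p_j$ be the reproducing kernel. The determinantal formula for the one-point function reads
\begin{equation}\label{eq_rho}
\rho_N(z)=\sqrt{2\pi N}\sum_{j=0}^{N-1}|p_j(z)|^2e^{-NV(z)}=\sqrt{2\pi N}\,\|k_z\|^2e^{-NV(z)} .
\end{equation}
Set $E:=e^{Ng}$, so that $|E|^2e^{-NV}=e^{-NR}$. For $p\in\PP_N$, the function $\tilde p:=p/E$ is holomorphic in $\Omega(-6\delta)$ and vanishes at infinity.

\subsection{Reduction to the boundary}

\begin{lem}\label{lem_trace}
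For $p\in\PP_N$ we have $\|\tilde p\|_{L^2(\Gamma,\ud s)}\le C\|p\|$, and $|\tilde p|\le C\|p\|$ on $\overline{\Omega(\delta)}$. In particular, $\|k_z\|\le C|E(z)|$ for $z\in\overline{\Omega(\delta)}$.
\end{lem}

\begin{proof}
The Laurent series of $\tilde p\circ\psi$ has only negative powers, so $\int_0^{2\pi}|\tilde p(\psi(e^{r+i\theta}))|^2\ud\theta$ decreases in $r$. Average it over $-N^{-1/2}\le r\le0$, where $NR\le C$ by \eqref{eq_Rbounds}. This gives
\[
\int_\Gamma|\tilde p|^2\ud s\le C\sqrt N\int_{A(\delta)}|\tilde p|^2e^{-NR}\ud A\le C\|p\|^2 .
\]
The pointwise bound follows from Cauchy's formula in $\Omega$. For the last claim, take $p=k_z$.
\end{proof}

With $\sigma$ as in \eqref{eq_sigma}, define
\begin{equation}\label{eq_L}
Lf:=\frac12(\sigma f')'+\Big(\frac{\sigma''}8-\frac{(\sigma')^2}{24\sigma}\Big)f .
\end{equation}

\begin{lem}\label{lem_laplace}
Let $f$ be holomorphic and bounded in $A(3\delta)$. Then for all $p\in\PP_N$,
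\[
\big\langle \mathbf 1_{A(\delta)}Ef,\,p\big\rangle=\int_\Gamma\Big(f+\frac{Lf}N\Big)\overline{\tilde p}\ud s+O\big(N^{-2}\|f\|_\infty\|p\|\big).
\]
\end{lem}

\begin{proof}
Let $X(u):=\psi(e^u)$. Near $\Gamma$ we can write $R=|z|^2-2\re W$ with $W'=\Sw$. The function $W\circ X$ is holomorphic in the strip $|\re u|<6\delta$. Its real part is $2\pi i$-periodic, so it changes by an imaginary constant under $u\mapsto u+2\pi i$. For $|\re u|,|\re v|<3\delta$ put
\[
J(u,v):=f(z)X'(u)\;\overline{\tilde p(\xi)X'(v)}\;e^{-N(z\bar\xi-W(z)-\overline{W(\xi)})},\qquad z=X(u),\quad\xi=X(v).
\]
Then
\[
\big\langle \mathbf 1_{A(\delta)}Ef,\,p\big\rangle=\frac{\sqrt{2\pi N}}\pi\int_{-\delta}^\delta\int_0^{2\pi}J(r+i\theta,r+i\theta)\ud\theta\ud r .
\]
The function $J$ is holomorphic in $u$, antiholomorphic in $v$, and unchanged when $2\pi i$ is added to both. Hence $\theta\mapsto J(r+i\theta,r+i\bar\theta)$ is holomorphic and $2\pi$-periodic in $|\im\theta|<2\delta$. We may therefore shift $\theta$ to $\theta-ir$, which turns the integrand into $J(2r+i\theta,i\theta)$.

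Now $\xi=X(i\theta)$ lies on $\Gamma$, where $\bar\xi=\Sw(\xi)$ and $\overline{W(\xi)}=|\xi|^2-W(\xi)$. The point $z=X(2r+i\theta)$, $|r|\le\delta$, runs over an arc $\gamma_\xi$ that crosses $\Gamma$ normally at $\xi$. We obtain the exact identity
\begin{equation}\label{eq_exact}
\big\langle \mathbf 1_{A(\delta)}Ef,\,p\big\rangle=\int_\Gamma(T_Nf)\,\overline{\tilde p}\ud s,\qquad
T_Nf(\xi):=\sqrt{\frac N{2\pi}}\;\overline{\n(\xi)}\int_{\gamma_\xi}f(z)e^{-N\Phi_\xi(z)}\ud z,
\end{equation}
where
\[
\Phi_\xi(z):=\int_\xi^z\big(\Sw(\xi)-\Sw(y)\big)\ud y=\frac{(z-\xi)^2}{2\sigma(\xi)}-\frac{\Sw''(\xi)}6(z-\xi)^3-\frac{\Sw'''(\xi)}{24}(z-\xi)^4-\cdots .
\]
On $\gamma_\xi$ we have $z-\xi=2r|\psi'|\n+O(r^2)$, and so $\Phi_\xi=2|\psi'|^2r^2+O(r^3)$. As $\delta$ is small, $\re\Phi_\xi\ge\epsilon r^2$ on the whole arc, and Laplace's method applies uniformly in $\xi$. The Gaussian moments of $z-\xi$ of orders $2$, $4$, $6$ are $\sigma/N$, $3\sigma^2/N^2$, $15\sigma^3/N^3$, and the odd ones vanish. Thus
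\[
T_Nf=f+\frac1N\bigg(\frac\sigma2f''+\frac{\sigma^2\Sw''}2f'+\Big(\frac{\sigma^2\Sw'''}8+\frac{5\sigma^3(\Sw'')^2}{24}\Big)f\bigg)+O\big(N^{-2}\|f\|_\infty\big)\quad\text{on }\Gamma .
\]
Since $\sigma^2\Sw''=\sigma'$ and $\sigma^2\Sw'''=\sigma''-2(\sigma')^2/\sigma$, the coefficient of $1/N$ is $Lf$. We insert this into \eqref{eq_exact} and bound the error by Lemma~\ref{lem_trace}.
\end{proof}

\subsection{Evaluation of the correction term}

Fix $x\in\Sigma$. With the branch of $\sqrt{\phi'}$ that is positive at infinity, put
\begin{equation}\label{eq_f0}
f_0(z):=\frac{\sqrt{\phi'(z)}\sqrt{\phi'(x)}}{\phi(z)-\phi(x)},\qquad\text{so that}\quad f_0(z)=\frac1{z-x}+O(z-x)\quad\text{as }z\to x .
\end{equation}

\begin{lem}\label{lem_contour}
With $M$ as in \eqref{eq_M},
\[
\oint_\Gamma f_0\,Lf_0\ud z=-\frac1{24}\oint_\T\frac{M(w)}{|\psi'(w)|^2}\,\frac{\phi'(x)\ud w}{(w-\phi(x))^2}.
\]
\end{lem}

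\begin{proof}
Let $\{\phi,z\}=(\phi''/\phi')'-\frac12(\phi''/\phi')^2$ be the Schwarzian derivative. The function $f_0^2$ is the derivative of a M\"obius transform of $\phi$, and such a transform has the same Schwarzian derivative as $\phi$. This gives $6(f_0')^2=(f_0^2)''-\{\phi,z\}f_0^2$. Integrating by parts, we get
\[
\frac12\oint_\Gamma f_0(\sigma f_0')'\ud z=-\frac12\oint_\Gamma\sigma(f_0')^2\ud z=\frac1{12}\oint_\Gamma\big(\sigma\{\phi,z\}-\sigma''\big)f_0^2\ud z .
\]
Hence, by \eqref{eq_L},
\begin{equation}\label{eq_fLf}
\oint_\Gamma f_0\,Lf_0\ud z=\frac1{24}\oint_\Gamma\sigma\bigg(\Big(\frac{\sigma'}\sigma\Big)'+2\{\phi,z\}\bigg)f_0^2\ud z .
\end{equation}
We pass to the variable $w=\phi(z)\in\T$. Here $\partial_z=(w\psi')^{-1}D$ and $D(w\psi')=\beta\,w\psi'$, so \eqref{eq_sigma} gives $D\sigma/\sigma=\beta+\bar\beta$. Therefore
\begin{align*}
(w\psi')^2\Big(\frac{\sigma'}\sigma\Big)'&=(D-\beta)(\beta+\bar\beta)=D\beta-\overline{D\beta}-\beta^2-|\beta|^2,\\
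2(w\psi')^2\{\phi,z\}&=-2w^2\{\psi,w\}=-2D\beta+\beta^2-1 .
\end{align*}
These two lines add up to $-M$. Finally, $\sigma/(w\psi')^2=|\psi'|^{-2}$ and $f_0^2\ud z=\phi'(x)(w-\phi(x))^{-2}\ud w$. Substitution into \eqref{eq_fLf} proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_cauchy}}

We shall use H\"ormander's theorem in the following form \cite[Theorem 4.4.2]{Ho90}. If $\varphi$ is subharmonic in $\Cx$ and $v\in L^2(e^{-\varphi}\ud A)$, then $\bar\partial u=v$ has a solution with
\begin{equation}\label{eq_Hormander}
\int\frac{|u|^2e^{-\varphi}}{(1+|z|^2)^2}\ud A\le\int|v|^2e^{-\varphi}\ud A .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop_cauchy}]
By \eqref{eq_rho} and Lemma~\ref{lem_trace}, $\rho_N\le C\sqrt Ne^{-NR}$ on $\Omega(\delta)$. Together with \eqref{eq_Rbounds}, this proves (i). For (ii), fix $x\in\Sigma$.

\smallskip
\emph{Step 1: an exact identity.} The polynomial $(p_j(z)-p_j(x))/(z-x)$ has degree less than $j$, so it is orthogonal to $p_j$. By \eqref{eq_rho},
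\begin{equation}\label{eq_identity}
-\CC_N(x)=\sum_j\Big\langle\frac{p_j}{z-x},p_j\Big\rangle=\sum_jp_j(x)\Big\langle\frac1{z-x},p_j\Big\rangle=\Big\langle\frac1{z-x},k_x\Big\rangle .
\end{equation}

\smallskip
\emph{Step 2: a function almost orthogonal to $\PP_N$.} The map $F\mapsto(F\circ\psi)\sqrt{\psi'}$ is an isometry from $L^2(\Gamma,\ud s)$ to $L^2(\T,\ud s)$. It sends every $\tilde p$ to a Laurent series with only negative powers. It sends $f_0$ to $\sqrt{\phi'(x)}/(w-\phi(x))$, which has only non-negative powers.

Let $f_1$ be the function whose image is the negative part of the Laurent series of the image of $Lf_0$. Since $Lf_0$ is holomorphic in $A(5\delta)$, the function $f_1$ is holomorphic and uniformly bounded in $\Omega(-4\delta)$, and it vanishes at infinity. By Cauchy's formula,
\begin{equation}\label{eq_f1}
f_1(x)=\frac{\sqrt{\phi'(x)}}{2\pi i}\oint_\T\frac{(Lf_0)(\psi(w))\sqrt{\psi'(w)}}{\phi(x)-w}\ud w=-\frac1{2\pi i}\oint_\Gamma f_0\,Lf_0\ud z .
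\end{equation}
Put $f:=f_0-f_1/N$. Then
\[
f+\frac{Lf}N=f_0+\frac{Lf_0-f_1}N-\frac{Lf_1}{N^2},
\]
and the first two terms on the right are orthogonal to every $\tilde p$ in $L^2(\Gamma,\ud s)$. Lemmas~\ref{lem_laplace} and~\ref{lem_trace} give $\langle\mathbf 1_{A(\delta)}Ef,p\rangle=O(N^{-2}\|p\|)$.

Let $0\le\eta\le1$ be a fixed smooth function of $|\phi|$ that equals $1$ on $\Omega(-\delta/2)$ and is supported in $\Omega(-\delta)$, extended by zero to $\Cx$. It differs from $\mathbf 1_{A(\delta)}$ only on the ring $B:=\Omega(-\delta)\setminus\Omega(-\delta/2)$ and on $\overline{\Omega(\delta)}$. On $B$ we have $R\ge\epsilon$, and we apply the Cauchy--Schwarz inequality. On $\overline{\Omega(\delta)}$, Lemma~\ref{lem_trace} and \eqref{eq_Rbounds} give
\[
|Ef\bar p|e^{-NV}=|f\tilde p|e^{-NR}\le C\|p\|\big(1+|z-x|^{-1}\big)e^{-\epsilon N(1+|z|^2)} .
\]
Both sets contribute $O(e^{-\epsilon N}\|p\|)$, and therefore
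\begin{equation}\label{eq_almost}
\langle\eta Ef,p\rangle=O(N^{-2}\|p\|),\qquad p\in\PP_N .
\end{equation}

\smallskip
\emph{Step 3: correction to a rational function.} Apply \eqref{eq_Hormander} with $\varphi=(N-1)\check V$ and $v=Ef\,\bar\partial\eta$. The function $v$ vanishes off $B$. Since $B\subset K$, we have $\check V=V$ there, and so
\[
\int\frac{|u|^2e^{-(N-1)\check V}}{(1+|z|^2)^2}\ud A\le C\int_Be^{-NR}\ud A\le Ce^{-\epsilon N}.
\]
This has two consequences. First, $e^{-NV}\le e^{-(N-1)\check V}e^{-V}$ and $e^{-V}\le C(1+|z|^2)^{-2}$, so $\|u\|=O(e^{-\epsilon N})$. Second, $u$ is holomorphic in $\Omega$, where $e^{-(N-1)\check V}=|E|^{-2}e^{\check V}\ge\epsilon|E|^{-2}(1+|z|^2)$. Thus
\[
\int_\Omega\frac{|u/E|^2}{1+|z|^2}\ud A\le Ce^{-\epsilon N}.
\]
Finiteness of this integral forces $u/E$ to vanish at infinity. The mean value inequality gives $u(x)/E(x)=O(e^{-\epsilon N})$.

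The function $F:=\eta Ef-u$ is therefore holomorphic in $\Cx\setminus\{x\}$ and is $O(z^{N-1})$ at infinity. By \eqref{eq_f0},
\[
F(z)=E(x)\Big(\frac1{z-x}+p_*(z)\Big),\qquad p_*\in\PP_N,\qquad p_*(x)=Ng'(x)-\frac{f_1(x)}N+O(e^{-\epsilon N}).
\]

\smallskip
\emph{Step 4: conclusion.} We pair $F$ with $k_x$. By \eqref{eq_identity},
\[
\langle F,k_x\rangle=E(x)\big(p_*(x)-\CC_N(x)\big).
\]
On the other hand, \eqref{eq_almost}, the bound on $\|u\|$ and Lemma~\ref{lem_trace} give $|\langle F,k_x\rangle|\le CN^{-2}\|k_x\|\le CN^{-2}|E(x)|$. Hence
\[
\CC_N(x)=Ng'(x)-\frac{f_1(x)}N+O(N^{-2}).
\]
By \eqref{eq_f1} and Lemma~\ref{lem_contour}, this is \eqref{eq_cauchy}.
\end{proof}

\appendix

\section{The parameter range and the strict variational inequality}\label{app}

In \cite{BY25}, the threshold $\lambda_{\rm cri}(q)$ is the unique zero of $H(q,\cdot)$, where
\begin{align*}
H(q,\lambda)&=\frac{1-\tau}q\Big(1+\tau q^2-\frac{1-\tau q^2}{1-\tau}\frac\lambda{1-q^2}\Big)\Big(w_*-\frac1{w_*}\Big)\\
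&\quad-2\Big(\frac{1-\tau q^2}{q^2}\lambda+\frac{\lambda^2}{(1-q^2)^2}\Big)\log\frac{qw_*-1}{w_*-q}-2\Big(1-\tau^2+\frac{1+\tau q^2}{q^2}\lambda\Big)\log w_*
\end{align*}
and $w_*\ge1/q$ solves $q(w_*+1/w_*)=1+q^2+\lambda/(1-\tau)$. The function $H$ is continuous up to $\lambda=0$, where
\[
H(q,0)=(1-\tau)\big(q^{-2}-1+\tau(1-q^2)+(1+\tau)\log q^2\big).
\]
This is positive for $q\in(0,1)$, because it decreases in $q$ and vanishes at $q=1$. So $\lambda<\lambda_{\rm cri}(q)$ means that $H(q,\cdot)>0$ on $[0,\lambda]$. The only consequence we need is that
\[
\Lambda:=\{(q,\lambda):0<q<1,\ 0<\lambda<\lambda_{\rm cri}(q)\}
\]
is an open set.

\begin{lem}\label{lem_strict}
In Regimes I and II, we have $Q>\check Q$ in the unbounded component $\Omega$ of $\Cx\setminus K_Q$.
\end{lem}

\begin{proof}
For $m>1$ put $Q_m:=Q/m$, and let $\Omega^m$ be the unbounded component of $\Cx\setminus K_{Q_m}$. The function $\check Q-m\check Q_m$ is subharmonic in $\Omega^m$ and tends to $-\infty$ at infinity. On $\partial\Omega^m$ it equals $\check Q-Q\le0$. By the strong maximum principle,
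\[
\check Q<m\check Q_m\le Q\qquad\text{in }\Omega^m .
\]
It remains to see that every point of $\Omega$ belongs to $\Omega^m$ when $m$ is close to $1$.

Up to a constant, $Q_m(\sqrt m\,z)$ is the potential \eqref{eq_Q} with parameters $(a/\sqrt m,\,c/m,\,\tau)$. In Regime I, and when $c=0$, Theorem~\ref{thm_droplet}~(i) shows that for $m$ near $1$ the curve $\partial\Omega^m$ is the ellipse $\partial\mathsf E$ with $1+c$ replaced by $m+c$. The claim is then clear.

Now consider Regime II with $c>0$. The map $(q,\lambda)\mapsto(a,c)$ is continuous on $\Lambda$. It is also injective, since $(a,c)$ determines the droplet, hence the map \eqref{eq_psi}, and hence $q$ and $\lambda$. By invariance of domain, it is a homeomorphism onto an open set. So for $m$ near $1$ the parameters $(a/\sqrt m,c/m,\tau)$ are in Regime II, and their exterior maps converge to $\psi$ locally uniformly in $\D_e$ as $m\to1$. The claim follows from Hurwitz's theorem.
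\end{proof}

\end{document}
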